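# Maximum Common Connected Subgraphs of Bounded-Degree Graphs: A Dichotomy for Minor-Closed Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum common connected subgraph problem is to find a largest connected graph contained in two given graphs. For bounded degree it is known to be polynomial-time solvable in outerplanar graphs and NP-hard in labeled graphs of treewidth 4. We determine the complexity of the weighted problem for bounded degree in every minor-closed graph class, both for induced and for arbitrary subgraphs. Each variant has exactly two obstructions: ladders with subdivided rungs and ladders with crossed rungs. If a class excludes one ladder of each kind, the problem is polynomial-time solvable for every degree bound. Otherwise it is NP-hard for degree 4. The same dichotomy holds without weights for classes closed under attaching leaves. We also settle the case of series-parallel graphs, where both variants are NP-hard for unlabeled graphs of maximum degree 3.

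## 1 Introduction

In the maximum common connected subgraph problem we are given two graphs and look for a largest connected graph that occurs in both. One variant counts the vertices of a common induced subgraph (MCCIS), the other the edges of an arbitrary common subgraph (MCCES). Both are used in cheminformatics to compare molecules, and both are NP-hard. For two trees they can be solved by dynamic programming and bipartite matching [18]. Droschinsky, Kriege and Mutzel [9, 11] gave fast algorithms for this case which score pairs of vertices and pairs of edges by a weight function. They motivate the representation of molecules as trees by the difficulty of finding algorithms for larger graph classes [11]. Molecular graphs have bounded degree and typically small treewidth. This raises the question of how far the tractability of trees extends among such graphs.

Several partial answers are known. Without a degree bound the problem is NP-hard already in outerplanar graphs [23]. For bounded degree, Akutsu [1] solved it in polynomial time for almost trees, whose blocks have bounded cyclomatic number. Akutsu and Tamura [4] did so for MCCES in outerplanar graphs. Yamaguchi et al. [25] compared a graph of bounded degree and treewidth with a graph that has polynomially many spanning trees. Further algorithms require the common subgraph to preserve blocks and bridges [10, 16, 22].

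For subgraph isomorphism with a connected pattern, bounded degree and bounded treewidth suffice for a polynomial-time algorithm [17]. This fails for common subgraphs. Akutsu and Tamura [3] proved NP-hardness for labeled graphs of bounded degree and treewidth 11. Akutsu, Melkman and Tamura [2] improved this to labeled 3-outerplanar graphs of degree 4 and treewidth 4. Kriege, Kurpicz and Mutzel [16] proved NP-hardness for series-parallel graphs, i.e., treewidth 2, in which one vertex has unbounded degree. These results leave open the graphs of bounded degree and treewidth 2 or 3.

We consider the question for all minor-closed classes at once, with weight functions as in [9, 11].

**Our contribution.** For each variant we define two families of ladders and show that they are the only obstructions to tractability (Theorem 17). A minor-closed class that excludes one member of each family admits a polynomial-time algorithm for every degree bound. In all other minor-closed classes the problem is NP-hard for degree 4. The hardness needs neither labels nor weights if the class is closed under attaching leaves.

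The algorithm needs these assumptions for one input graph only. The other may be any graph of bounded treewidth (Theorem 8). This contains the polynomial-time solvability shown in [1, 4] and adds new cases, such as MCCIS in $K_{2,s}$-minor-free graphs of bounded degree.

We further prove that both variants are NP-hard for unlabeled 2-outerplanar graphs of treewidth 2 and degree 3 (Theorem 14). This improves all three parameters of [2] and removes the labels. Unless P = NP, none of the three can be lowered.

Our algorithm is based on minimal separators, an established tool for problems on a single graph [8, 12]. Graph classes with few minimal separators were studied in [13, 15], where ladder-like obstructions also appear. The idea of counting with the Sauer–Shelah lemma is used in [15]. The main theorems of these papers exclude skinny ladders, which we have to allow, so we prove the bound we need directly.

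## 2 Preliminaries

All graphs are finite, simple and undirected. We write $|G|$ for the number of vertices of $G$. The *degree* of $G$ is its maximum degree, and $\alpha(G)$ is the size of a largest independent set. Two vertex sets or paths are *anticomplete* if they are disjoint and no edge joins them.

A component of $G-Z$ is *full* if every vertex of $Z$ has a neighbor in it. The set $Z$ is a *minimal separator* if there are at least two full components. Equivalently, $Z$ is an inclusion-minimal set separating some two vertices.

A *separation* is a pair $(A,B)$ with $A\cup B=V(G)$ such that every edge lies within $A$ or within $B$. Its *order* is $|A\cap B|$. In a rooted tree decomposition, $\beta(x)$ is the bag of the node $x$, and $V_x$ is the union of the bags in the subtree of $x$. We use nice tree decompositions with empty bags at the root and the leaves. For fixed treewidth they can be computed in polynomial time [7].

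**Definition 1 (Maximum Common Connected Subgraph).** Let $G$ and $G'$ be graphs. Let $\omega$ assign a weight in $\mathbb Q\cup\{-\infty\}$ to every pair in $V(G)\times V(G')$ and in $E(G)\times E(G')$.

- A *solution* is an isomorphism $\varphi$ from a connected or empty subgraph $H$ of $G$ to a subgraph of $G'$. Its weight is the sum of $\omega(z,\varphi(z))$ over all vertices and edges $z$ of $H$.
- MCCES asks for a solution of maximum weight. In MCCIS both subgraphs must be induced.
- The *unweighted* problems maximize $|E(H)|$ and $|V(H)|$, respectively.

To treat the variants together, we write MCS$_1$ for MCCES and MCS$_2$ for MCCIS. The optimal value is denoted by $\mathrm{opt}$.

**Definition 2 (Ladders).** Let $d\in\{1,2\}$ and $t\ge1$.

- The *subdivided ladder* $L^d_t$ consists of disjoint paths $p_1\dots p_t$ and $q_1\dots q_t$ and, for each $i$, a path from $p_i$ to $q_i$ with $d$ new inner vertices.
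- The *crossed ladder* $X^1_t$ consists of disjoint paths $p_1\dots p_{2t}$ and $q_1\dots q_{2t}$ and the edges $p_{2i-1}q_{2i}$ and $q_{2i-1}p_{2i}$ for $1\le i\le t$.
- We obtain $X^2_t$ from $X^1_t$ by subdividing once, for each $i$, the four edges among $p_{2i-1},p_{2i},q_{2i-1},q_{2i}$.

A graph is *$(d,t)$-ladder-free* if it has neither $L^d_t$ nor $X^d_t$ as a minor.

The graph $L^1_t$ is the skinny ladder of [15]. All these ladders have degree at most 3, so a graph has one as a minor if and only if it contains a subdivision of it. We use the following known results.

**Lemma 3.**

1. Graphs that exclude a fixed planar minor, such as $L^d_t$, have bounded treewidth [20].
2. A family of subsets of an $n$-element set *shatters* a set $W$ if every subset of $W$ is the intersection of $W$ with a member. If no set of size $c$ is shattered, the family has at most $(n+1)^c$ members [21].
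3. The minimal separators of a graph can be listed in polynomial time per separator [6].
4. Computing $\alpha$ is NP-hard for planar graphs of degree at most 3 [14].
5. For a planar graph of degree at most 4 we can compute in polynomial time a two-page book embedding [5], and a subdivision that is a subgraph of a square grid of polynomial size [24].

## 3 Minimal Separators in Ladder-Free Graphs

In this section we prove the bound on which the algorithm rests.

**Theorem 4.** *For fixed $t$ and $\Delta$, the $(2,t)$-ladder-free graphs of degree at most $\Delta$ have polynomially many minimal separators.*

We first show that every large vertex set has many elements along a long and thin part of the graph. The argument is a variant of the linking technique familiar from graph minor theory.

**Definition 5 (Strip).** Let $W\subseteq V(G)$. A *$W$-strip* of length $m$ and width $s\ge1$ consists of vertex sets $D_1,\dots,D_m$, the *slices*, and pairwise disjoint sets $Y_0,\dots,Y_m$ of size $s$ with the following properties.

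1. $Y_{i-1}\cup Y_i\subseteq D_i$ and $D_i\cap D_{i+1}=Y_i$. Nonconsecutive slices are disjoint.
2. Every edge with an end in $(D_1\cup\dots\cup D_m)\setminus(Y_0\cup Y_m)$ lies within one slice.
3. $G[D_i]$ is connected and contains a *linkage*, i.e., $s$ disjoint paths from $Y_{i-1}$ to $Y_i$.
4. $D_i\setminus(Y_{i-1}\cup Y_i)$ contains a vertex $w_i\in W$.

If we choose any one linkage in each slice, their union consists of $s$ disjoint paths. We call them *rails*.

**Lemma 6.** *For all $k,\Delta,m$ there is a number $c$ with the following property. If $G$ is connected, has treewidth at most $k$ and degree at most $\Delta$, and $|W|\ge c$, then $G$ has a $W$-strip of length $m$ and width at most $k+1$.*

*Proof.* A *chain* with $M$ steps is a sequence of separations $(A_0,B_0),\dots,(A_M,B_M)$ with $A_{i-1}\subseteq A_i$ and $B_{i-1}\supseteq B_i$, in which every step $i$ has a *witness* in $W\setminus(A_{i-1}\cup B_i)$. Its order is the largest order of its separations. Every subsequence of a chain is a chain.

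Take a nice tree decomposition of width at most $k$ and let $f(x)=|W\cap(V_x\setminus\beta(x))|$. Walk down from the root, always to a child with largest $f$. Read upwards, the values on this path grow from $0$ to $|W|$, and each is at most twice the previous one plus one. If $|W|$ is large in terms of $M$ and $k$, the path therefore contains $M+1$ nodes whose values differ pairwise by at least $k+2$. Their separations $(V_x,(V(G)\setminus V_x)\cup\beta(x))$ form a chain with $M$ steps and order at most $k+1$.

It remains to find numbers $M(q,m)$ such that, in a connected graph of degree at most $\Delta$, a chain of order at most $q$ with $M(q,m)$ steps yields a strip of length $m$ and width at most $q$. We use induction on $q$. A connected graph has no chain of order $0$ with two steps, so we set $M(0,m)=2$. For $q\ge1$ let
$$b=2q\Delta,\qquad M'=M(q-1,(2b+1)m),\qquad \ell=bM',\qquad M(q,m)=(M'+1)(\ell m+1).$$
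Form $M'+1$ groups of $\ell m$ consecutive steps, with one unused step between neighboring groups.

Consider a group that leads from $(A_i,B_i)$ to $(A_j,B_j)$. Suppose there are no $q$ disjoint paths from $A_i$ to $B_j$. By Menger's theorem there is a separation $(A,B)$ of order less than $q$ with $A_i\subseteq A$ and $B_j\subseteq B$. Then $(A\cap A_j,B\cap B_i)$ is a separation of order less than $q$ nested between the two ends of the group. If this happens in all groups, we have a chain of order at most $q-1$ with $M'$ steps, and induction applies.

So assume that some group has $q$ disjoint paths. Every set $A_h\cap B_h$ of this group consists of exactly one vertex from each path. Divide the group into $m$ parts of $\ell$ steps. For the part from $h$ to $h+\ell$ let
$$D=B_h\cap A_{h+\ell},\qquad Y=A_h\cap B_h,\qquad Y'=A_{h+\ell}\cap B_{h+\ell}.$$
The $q$ paths have subpaths from $Y$ to $Y'$ in $G[D]$. If in every part $Y\cap Y'=\emptyset$ and $G[D]$ is connected, then the $m$ sets $D$ are the slices of a strip.

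Otherwise consider a part where this fails. The graph $G-(Y\cup Y')$ has at most $b$ components. One of them, $C$, contains $M'$ witnesses of this part, and $C\subseteq D$. We claim that $C$ misses one of the $q$ subpaths. If $Y\cap Y'\neq\emptyset$, then one subpath is a single vertex of $Y$. If $G[D]$ is disconnected, then each of its components meets $Y\cup Y'$ and hence contains a subpath, while $C$ lies in only one of them.

Restricting the separations of the part to $C$ thus gives a chain of order at most $q-1$ with $M'$ steps. By induction $G[C]$ has a strip of length $(2b+1)m$. At most $b$ vertices of $C$ have a neighbor outside $C$, and each lies in at most two slices. Hence some $m$ consecutive slices avoid these vertices. They form a strip of $G$. ∎

**Slices of width two.** A *rung* of a linkage $(P,Q)$ is a path in the slice from $P$ to $Q$ with no inner vertex on $P\cup Q$. It is *long* if it has at least three edges.

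A *cross* of $(P,Q)$ consists of two disjoint rungs of length at least 2, one from $p\in P$ to $q'\in Q$ and one from $p'\in P$ to $q\in Q$, such that $p$ comes at least two edges before $p'$ on $P$ and $q$ comes at least two edges before $q'$ on $Q$.

**Lemma 7.** *Consider a slice of width 2 in which no linkage has a long rung or a cross. Let $(P,Q)$ and $(P',Q')$ be linkages, each consisting of two anticomplete paths. Then every vertex of the slice with neighbors in both $P$ and $Q$ has neighbors in both $P'$ and $Q'$.*

*Proof.* Assume that $P$ and $P'$ have the same first vertex. We use the following observation and its counterpart with $P$ and $Q$ exchanged.

(∗) If $pzq$ is a rung of $(P,Q)$ and $(P,Q^*)$ is a linkage with $z\notin Q^*$, then $q\in Q^*$.

Indeed, otherwise we could extend the rung backwards along $Q$ until it meets $Q^*$. This would give a long rung of $(P,Q^*)$.

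Suppose that $P'$ meets $Q$. Let $q'$ be the first vertex of $P'$ on $Q$, and let $p$ be the last vertex of $P'$ before $q'$ that lies on $P$. Between them $P'$ is a rung of $(P,Q)$, so it has the form $pzq'$. Neither $z$ nor $q'$ lies on $Q'$. By (∗), $(P,Q')$ is not a linkage, so $Q'$ meets $P$. In the same way $Q'$ contains a rung $qz'p'$, where $p'$ is its first vertex on $P$.

If $q'$ came before $q$ on $Q$, we could follow $Q'$ up to $q$ and then $Q$ to its end. This walk avoids $P$, $z$ and $q'$, which contradicts (∗). Hence $q$ comes before $q'$, and by symmetry $p$ comes before $p'$. As $P'$ and $Q'$ are anticomplete, neither $pp'$ nor $qq'$ is an edge. So the two rungs form a cross, a contradiction.

Therefore $(P',Q)$ is a linkage, and by symmetry so is $(P,Q')$. Now let $pzq$ be any rung of $(P,Q)$. The vertex $z$ misses one of $P'$ and $Q'$, say $Q'$. Then $q\in Q'$ by (∗). Since $z$ is adjacent to $q$, it also misses $P'$, and (∗) gives $p\in P'$. ∎

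*Proof of Theorem 4.* A nonempty minimal separator is a minimal separator of one component, so we may assume that $G$ is connected. Let $k$ bound the treewidth of $(2,t)$-ladder-free graphs. Let $m=4t(k+1)^3+8$ and take $c$ from Lemma 6. By Lemma 3 it suffices to show that the minimal separators shatter no set $W$ of size $c$. Suppose they do, and take a $W$-strip of length $m$ and width $s\le k+1$. We distinguish two cases.

i) $s\ge3$. Fix rails. Call two rails *joined* in a slice if the slice contains a path between them with no inner vertex on any rail. Slices are connected, so in each slice some rail $R$ is joined to two other rails $P$ and $Q$. The same triple occurs in $2t$ slices of odd index. Group these slices into $t$ consecutive pairs. For each pair go from $P$ to $R$ in the first slice, along $R$ to the second slice, and there to $Q$. These $t$ paths are disjoint and have length at least 3. With $P$ and $Q$ they contain a subdivision of $L^2_t$, a contradiction.

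ii) $s\le2$. Choose a minimal separator $Z$ that contains all $w_i$, and a minimal separator $Z'$ that contains $w_i$ exactly for odd $i$. Let $A,B$ be two full components of $G-Z$ and let $A',B'$ be two full components of $G-Z'$. Each of these four components contains a neighbor of $w_i$ for every odd $i$, so it meets every odd slice.

We say that a component *traverses* $D_i$ if it contains a path from $Y_{i-1}$ to $Y_i$ in $G[D_i]$. Let $i<j$ be even. A path from $D_{i+1}$ to $D_1$ leaves $(D_i\cup\dots\cup D_j)\setminus(Y_{i-1}\cup Y_j)$ through $Y_{i-1}$ or $Y_j$. Hence each of the four components traverses $D_i$ or $D_j$. It follows that all but at most four even slices are traversed by all four components. These are at least $2t$ slices, and in particular $s=2$.

Let $D_i$ be such a slice. It has linkages $(P,Q)$ and $(P',Q')$ with $P\subseteq A$, $Q\subseteq B$, $P'\subseteq A'$ and $Q'\subseteq B'$. Assume that no linkage of $D_i$ has a long rung or a cross. Connect $w_i$ to $P$ by a shortest path through $A$, and to $Q$ by a shortest path through $B$. Both paths stay in $D_i$, because $Y_{i-1}\cup Y_i\subseteq P\cup Q$. Together they form a rung, which must have length 2. So $w_i$ has neighbors in $P$ and $Q$. By Lemma 7 it has neighbors in $A'$ and $B'$. Then $w_i\in Z'$, although $i$ is even.

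Thus $t$ even slices have a linkage with a long rung, or $t$ even slices have a linkage with a cross. We complete these linkages to rails and obtain a subdivision of $L^2_t$ or of $X^2_t$, again a contradiction. ∎

## 4 Maximum Common Subgraphs of Ladder-Free Graphs

**Theorem 8.** *Fix $d\in\{1,2\}$ and $t,\Delta,k$. Weighted MCS$_d$ can be solved in polynomial time if $G$ has treewidth at most $k$ and $G'$ is $(d,t)$-ladder-free of degree at most $\Delta$.*

We first treat MCCIS, by dynamic programming over a tree decomposition of $G$. A partial solution must leave room in $G'$ for the rest of the solution, but we cannot afford to record which vertices it occupies. Instead we record a superset from a small family.

**Lemma 9.** *Fix $t,\Delta,c$. Given a $(2,t)$-ladder-free graph $G'$ of degree at most $\Delta$, we can compute in polynomial time a family $\mathcal F$ of vertex sets with the following property. If $A$ and $B$ are anticomplete and $G'[A\cup B]$ has at most $c$ components, then some $S\in\mathcal F$ contains $A$ and is anticomplete to $B$.*

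*Proof.* For all vertex sets $R_a,R_b$ of size at most $c$, let $G^+$ arise from $G'$ by adding a vertex $a$ with neighborhood $R_a$ and a vertex $b$ with neighborhood $R_b$. Its degree is at most $\max\{\Delta+2,c\}$. It is $(2,3t)$-ladder-free, because a ladder with parameter $3t$ contains three disjoint ladders with parameter $t$. By Theorem 4 and Lemma 3 we can list its minimal separators in polynomial time. For each minimal separator $Z$ that separates $a$ from $b$, we take the component of $a$ in $G^+-Z$, remove $a$, and add the resulting set to $\mathcal F$.

Given $A$ and $B$, let $R_a$ and $R_b$ consist of one vertex from each component of $G'[A]$ and $G'[B]$, respectively. Then $V(G')\setminus(A\cup B)$ separates $a$ from $b$. Let $Z$ be a minimal subset that still does. In $G^+-Z$ the component of $a$ contains $A$, and the component of $b$ contains $B$. ∎

**The dynamic programming approach.** We try every vertex $r\in V(G)$ as a vertex of the solution. We add $r$ to all bags of a nice tree decomposition of $G$. Then bags have at most $k+2$ vertices and the root bag is $\{r\}$. Let $\mathcal F$ be the family of Lemma 9 for $c=(k+2)\Delta$.

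A *partial solution* at a node $x$ is an isomorphism $\psi$ from a graph $G[U]$ with $U\subseteq V_x$ to an induced subgraph of $G'$, such that every component of $G[U]$ meets $\beta(x)$. Its *body* is $\psi(U\setminus\beta(x))$. Its *type* consists of the restriction of $\psi$ to $\beta(x)$ and the partition of $U\cap\beta(x)$ given by the components of $G[U]$.

We compute a table $\mathcal L(x)$ for each node, from the leaves to the root.

- A *candidate* at $x$ is a partial solution that is the union of one table entry from each child and a partial map defined on $\beta(x)$.
- For every type and every $S\in\mathcal F$, the table $\mathcal L(x)$ stores a heaviest candidate of this type whose body lies in $S$, if there is one.

Correctness follows from an exchange argument of the kind used for representative families [19].

**Lemma 10.** *Let $x$ be a node and $\varphi$ an optimal solution that maps $r$. Then some optimal solution agrees with $\varphi$ outside $V_x\setminus\beta(x)$ and has its restriction to $V_x$ in $\mathcal L(x)$.*

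*Proof.* We apply induction to the children of $x$ one after the other. The change made for one child affects neither $\beta(x)$ nor the subtree of the other child. We may thus assume that the restriction $\psi$ of $\varphi$ to $V_x$ is a candidate.

Let $A$ be the body of $\psi$, and let $B$ be the image under $\varphi$ of the vertices outside $V_x$. No edge of $G$ joins $V_x\setminus\beta(x)$ to $V(G)\setminus V_x$, so $A$ and $B$ are anticomplete. The graph $G'[A\cup B]$ arises from a connected graph of degree at most $\Delta$ by deleting at most $k+2$ vertices. It therefore has at most $c$ components. Let $S\in\mathcal F$ contain $A$ and be anticomplete to $B$. Let $\hat\psi$ be the entry stored for $S$ and the type of $\psi$.

Replace $\psi$ by $\hat\psi$ in $\varphi$. The two agree on $\beta(x)$, and the body of $\hat\psi$ is anticomplete to $B$. So the result is an isomorphism of induced subgraphs. These are connected, because the types agree and every component of the domain of $\hat\psi$ meets $\beta(x)$. The weight of $\hat\psi$ is at least that of $\psi$, and all other terms of the weight are unchanged. ∎

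*Proof of Theorem 8.* Let $d=2$. There are $\mathcal O(|G'|^{k+2})$ types, so every table has polynomial size. The candidates at a node can therefore be listed in polynomial time. The entries at the root are solutions. By Lemma 10, either the empty solution or a root entry for some $r$ is optimal.

Let $d=1$. We subdivide every edge of $G$ and $G'$ once and solve MCCIS with the following weights, where $K>0$ exceeds all finite values $|\omega|$.

- Pairs of original vertices keep their weight, and pairs of an original and a subdivision vertex get $-\infty$.
- The subdivision vertices of two edges $e$ and $e'$ get weight $\omega(e,e')-2K$.
- All pairs of edges get weight $K$.

In an optimal solution every subdivision vertex has degree 2, since otherwise deleting it would increase the weight. The solutions of finite weight with this property correspond to those of MCCES, with the same weight.

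Treewidth and degree remain bounded. Suppose the subdivided graph $G'$ contains a subdivision of $L^2_{t+2}$ or $X^2_{t+2}$. Its vertices of degree 3 are original vertices, so the paths between them have even length. The $t$ inner rungs or crosses then give a subdivision of $L^1_t$ or $X^1_t$ in $G'$. Hence the subdivided graph is $(2,t+2)$-ladder-free, and the case $d=2$ applies. ∎

## 5 Maximum Common Subgraphs of Graphs with Ladders

In this section we show that each family of ladders makes the problem NP-hard. All reductions start from a planar graph $\Gamma$ of degree at most 3 without isolated vertices and determine $\alpha(\Gamma)$. They produce *vertex-weighted* instances: pairs of edges have weight 0, and pairs of vertices have nonnegative integer weights given in unary. A vertex is *active* if it occurs in a pair of positive weight.

In Sect. 5.1 we replace such weights by pendant trees. Sect. 5.2 treats series-parallel graphs and subdivided ladders, and Sect. 5.3 crossed ladders. In Sect. 5.4 we combine the results.

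### 5.1 Removing the weights

**Lemma 11.** *Given a vertex-weighted instance $(G,G',\omega)$ of MCS$_d$, we can compute in polynomial time an unweighted instance $(\hat G,\hat G')$ and an integer $Q$ with*
$$\mathrm{opt}(G,G',\omega)=\lfloor \mathrm{opt}(\hat G,\hat G')/Q\rfloor .$$
*The new graphs arise by attaching a tree to every active vertex by a single edge. All new vertices have degree at most 3.*

*Proof.* Let $n=|G|+|G'|\ge2$ and $R=8n$, and write $\mathrm{opt}$ for the weighted optimum. Give every vertex pair $(u,u')$ its own $R\,\omega(u,u')$ *tokens*, and number all tokens $1,\dots,J$. Let $\delta_j=Jj^2+j$. For $i<j$ the difference $\delta_j-\delta_i$ determines $j-i$ as its residue modulo $J$, and then it determines $j+i$. So all these differences are distinct.

At every active vertex of either graph attach a path of length $\delta_J+1$, its *stem*. For every token $j$ of a pair containing this vertex, attach a path of length $\Lambda$, a *leg*, to the stem at depth $\delta_j$. Here $\Lambda$ is the total number of vertices and edges of $G$ and its stems. Let $Q=\Lambda R$.

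We can extend an optimal weighted solution by mapping, for each of its pairs of positive weight, the two stems and the legs of the pair's tokens onto each other. This gives size at least $Q\cdot\mathrm{opt}$.

Conversely, let $\varphi$ with domain $H$ be an unweighted solution. We count the legs of $\hat G$ that $H$ enters. On each stem discard the highest and the lowest of them. The attachment point of every remaining leg has degree 3 in $H$. Discard the at most $n$ legs whose attachment point is mapped into $G'$. All other points are mapped to attachment points of $\hat G'$.

The points on one stem lie on a path of $H$, whose image meets at most two stems. Group these points by the stem of their image, and discard groups with at most two points. In total we have discarded at most $2n+n+4n=7n$ legs.

Consider a remaining group, which is mapped from the stem of $u$ to the stem of $u'$. Distances within the group are preserved. Since the differences of the $\delta_j$ are distinct, points with tokens $i,j$ are mapped to points with tokens $i,j$ in some order. There are at least three points, so every point keeps its token. Hence these tokens belong to $(u,u')$, and the group has at most $R\,\omega(u,u')$ points. Moreover, $\varphi$ preserves depths between the highest and the lowest point of the group. We call $(u,u')$ *aligned*.

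We claim that the aligned pairs have total weight at most $\mathrm{opt}$. This is clear if there is at most one. Otherwise let $(u,u')$ be aligned, and take a path $P$ in $H$ from a middle point of its group to a point of another group. Neither $P$ nor $\varphi(P)$ enters a leg, and one of them has to leave its stem. So both start upwards, and they reach $u$ and $u'$ after the same number of steps. Thus $\varphi(u)=u'$.

Now restrict $\varphi$ to the vertices of $G$ that are mapped into $G'$. A path in $H$ between two such vertices stays in $G$, and its image stays in $G'$. The restriction is therefore a solution. It contains all aligned pairs, which proves the claim.

Hence the size of $H$ is at most $\Lambda(R\cdot\mathrm{opt}+7n)+\Lambda<Q(\mathrm{opt}+1)$. ∎

### 5.2 Series-parallel graphs and subdivided ladders

Both graphs will consist of a long path with noncrossing chords. Each graph alone is series-parallel, but their chords together can form wires for all edges of $\Gamma$.

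**Definition 12 (Wiring).** A *site* is a positive multiple of 20. A *wiring* of $\Gamma$ consists of the following.

- Every vertex $v$ has an interval $I_v$ whose ends are sites, and a *bonus site* in the interior of $I_v$. The intervals are pairwise disjoint.
- Every edge $uv$ has a *wire*, a sequence of sites $s_1,\dots,s_{2k}$. Its ends $s_1$ and $s_{2k}$ are interior to $I_u$ and $I_v$, respectively, and its other sites lie outside all intervals. The pairs $s_{2j-1}s_{2j}$ are *upper chords* and the pairs $s_{2j}s_{2j+1}$ are *lower chords*.

We require the following.

1. All bonus sites and wire ends are distinct.
2. The upper chords form disjoint paths of at most two chords each, and so do the lower chords.
3. No two sites are connected both by upper chords and by lower chords.

**The two graphs.** Let $h$ be the smallest odd number above all sites used. The graph $G$ contains a path, the *spine*, with vertices at positions $1,\dots,h$. For every upper chord we join its two sites by a path with $d$ inner vertices. At every bonus site we attach a *bonus leaf*.

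The graph $G'$ starts from a copy of the spine. We replace the subpath on each $I_v$ by two internally disjoint copies, the *in-route* and the *out-route* of $v$, whose vertices keep their positions. The in-route gets a bonus leaf at the bonus site. The out-route gets an *end leaf* at every wire end in $I_v$. For every lower chord we join its two sites by a path with $d$ inner vertices.

Let $K=|G|+1$. The following pairs have positive weight.

- A spine vertex at an odd position and a vertex of $G'$ at the same position have weight $K$.
- An inner vertex of an upper chord has weight 1 with the end leaves of its wire and with the inner vertices of the lower chords of its wire.
- The two bonus leaves of the same vertex $v$ have weight 1.

All active vertices have degree at most 2.

**Lemma 13.** *Let $\mu$ be the number of upper chords. The optimal value of MCS$_d$ for this instance is $K(h+1)/2+\mu+\alpha(\Gamma)$.*

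*Proof.* Let $U$ be an independent set of $\Gamma$. Map the spine by position, using the in-route of $v$ exactly if $v\in U$, and map the bonus leaves of the vertices in $U$. Orient every wire such that $s_1$ belongs to a vertex outside $U$. From each upper chord $s_{2j-1}s_{2j}$ take the edge at $s_{2j-1}$. For $j=1$ map it to the edge of the end leaf at $s_1$. For $j>1$ map it to the edge at $s_{2j-1}$ of the lower chord $s_{2j-2}s_{2j-1}$. This solution has weight $K(h+1)/2+\mu+|U|$, and for $d=2$ both subgraphs are induced.

Conversely, let $\varphi$ with domain $H$ be optimal. By the choice of $K$ it maps all odd spine vertices by position. Consider a path in $H$ between two odd spine vertices with no such vertex in its interior. Suppose it does not follow the spine. Then it uses one or two upper chords, which lead from a site $s$ to a site $s'\neq s$, and its length is at most 8. Its image leads from position $s\pm1$ to position $s'\pm1$ in at most 8 steps. Along the image the nearest site can change only on a lower chord. So $s$ and $s'$ are also connected by lower chords, contrary to Definition 12.

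As $H$ is connected, it therefore contains the whole spine, and it contains no upper chord completely. Every even spine vertex is mapped by position, since its two neighbors are. All other vertices of $H$ are leaves adjacent to the spine, and every upper chord contributes at most one. Every lower chord contains at most one image, because for $d=2$ its inner vertices are adjacent.

Let $U$ be the set of vertices whose in-route is used. The bonus leaves contribute at most $|U|$. A wire with $k$ upper chords contributes at most $k$. If both ends of its edge lie in $U$, then its end leaves cannot be used, and it contributes at most $k-1$, the number of its lower chords. The weight is thus at most
$$K(h+1)/2+\mu+|U|-|E(\Gamma[U])|.$$
Deleting one end of every edge of $\Gamma[U]$ shows that $|U|-|E(\Gamma[U])|\le\alpha(\Gamma)$. ∎

**Theorem 14.** *Unweighted MCCES and MCCIS are NP-hard for connected 2-outerplanar graphs of treewidth at most 2 and degree at most 3.*

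*Proof.* Compute a two-page book embedding of $\Gamma$. The vertices lie on a line, and the edges are noncrossing arcs above or below it. At each vertex $v$ spread the arc ends along the line without creating crossings. We use the following order:

1. the ends $a_1<\dots<a_j$ of the lower arcs;
2. the left end of $I_v$;
3. new points $a'_j<\dots<a'_1$;
4. the ends of the upper arcs, the bonus site, and the right end of $I_v$.

Continue the lower arc at $a_i$ by an upper arc from $a_i$ to $a'_i$. These new arcs are nested and enclose no other ends of upper arcs. Number all points $20,40,\dots$ from left to right. We obtain a wiring in which no site is used twice, no two upper chords cross, and no two lower chords cross.

The graphs $G$ and $G'$ of this wiring have degree at most 3. Their active vertices have degree at most 2, so the degree is still at most 3 after applying Lemma 11. A path with noncrossing chords is outerplanar. Both graphs arise from such a graph by doubling edges, subdividing edges and attaching leaves. Hence their treewidth is at most 2.

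Finally, draw the spine, with one route for each $v$, on a line and everything else above it. The vertices on the line lie on the outer face, and the others induce a forest. So the graphs are 2-outerplanar. By Lemmas 11 and 13 their optimal value determines $\alpha(\Gamma)$. ∎

**A wiring along a spiral.** To fit the graphs into a single ladder, all chords on one side of the line have to be nested. We achieve this by letting wires cross at vertices of degree 4.

**Lemma 15.** *Vertex-weighted MCS$_d$ is NP-hard for minors of the ladders $L^d_t$, $t\ge1$, that have degree at most 4 and whose active vertices have degree at most 2.*

*Proof.* Let $m=|E(\Gamma)|$ and $r=4m^2$. Place points $(i,j)$ with $-r\le i\le r$ and $1\le j\le 2m$ on a line in lexicographic order. The points with first coordinate $i$ form *block* $i$. Let $\bar j=2m+1-j$. We use

- upper chords between $(-i,j)$ and $(i,\bar j)$ for $0\le i\le r$, and
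- lower chords between $(i,\bar j)$ and $(1-i,j)$ for $1\le i\le r$.

The upper chords are pairwise nested, and so are the lower chords. If we start at $(-r,j)$ and alternate between upper and lower chords, we visit $(r,\bar j),(1-r,j),(r-1,\bar j),\dots$ and arrive at $(0,j)$. There an upper chord joins this curve to the curve arriving at $(0,\bar j)$.

In a block with even index $i>0$ we may identify one pair of neighboring points and let the two curves through them exchange their lower chords. This swaps two neighboring curves. There are $2m^2\ge\binom{2m}2$ such blocks, so we can realize every permutation of the curves, and thus every pairing of the points of block $-r$.

Assign the points of block $-r$ to the $2m$ edge ends of $\Gamma$ such that the ends at each vertex are consecutive. Realize the pairing given by the edges. Insert points for the interval ends and bonus sites, and number all points $20,40,\dots$.

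Conditions 1 and 2 of Definition 12 hold by construction. Two sites connected by upper chords lie in distinct blocks with index sum 0, or in one block of even index. Two sites connected by lower chords lie in blocks with index sum 1, or in one block of odd index. So condition 3 holds, and Lemma 13 applies. The graphs $G$ and $G'$ have degree at most 4.

It remains to find both graphs as minors of a long ladder $L^d_t$. Contract the last rung, and fold the spine around it at a point inside the innermost chord. The nested chords become rungs. Chords with a common end arise by contracting rail edges, and a leaf arises by keeping only the first edge of a rung. In $G'$ the intervals lie outside all lower chords, so both rails are available for them. We put the two routes of $v$ on the two rails and contract a rung at each end of $I_v$. ∎

### 5.3 Crossed ladders

In a crossed ladder a path may run out along one rail and return along the other. At every cross it may exchange the rails. We use these choices as Boolean variables.

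**Lemma 16.** *Vertex-weighted MCS$_d$ is NP-hard for minors of the ladders $X^d_t$, $t\ge1$, that have degree at most 3.*

*Proof.* We begin with $d=1$. By Lemma 3 we find $\Gamma$ as a minor of a grid on $\{0,\dots,g-1\}^2$. That is, we have disjoint connected *branch sets* for the vertices of $\Gamma$, and for every edge of $\Gamma$ a grid edge between the two branch sets. Let $h=2g+1$ and $\ell=2h(g+3)$.

*The graphs.* Both graphs have layers $1,\dots,\ell$, where layer $i$ consists of the vertices $(i,0)$ and $(i,1)$. Both contain all edges $(i,b)(i+1,b)$. The edges $(i,b)(i+1,1-b)$ are present in $G$ for even $i$ and in $G'$ for odd $i$. In $G$ the two vertices of layer $\ell$ are adjacent. In $G'$ they are joined by a path with $2h$ inner vertices, the *turn*. Both graphs have degree at most 3 and are minors of a long ladder $X^1_t$.

The following pairs are *admissible*:

- the *outward* pairs $((i,b),(i,b'))$, except those with $(i,b)=(1,1)$;
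- the *shifted* pairs $((i,b),(i+2h,b'))$, except those with $(i,b)=(1,0)$;
- the pairs of a vertex in the last $2h$ layers of $G$ and an inner vertex of the turn.

A solution is *complete* if it maps all $2\ell$ vertices of $G$ by admissible pairs. We then call a vertex outward or shifted according to its pair.

*Complete solutions.* In a complete solution no edge of $H$ joins an outward and a shifted vertex, since their images are at least $2h-1$ layers apart. Consider a path in $H$ from the outward vertex $(1,0)$ to the shifted vertex $(1,1)$. Its initial run of outward vertices ends where the image enters the turn, so this run visits all layers. Likewise its final run of shifted vertices visits the layers $1,\dots,\ell-2h$.

Hence every layer $i\le\ell-2h$ of $G$ has exactly one outward vertex $(i,x(i))$, and its other vertex is shifted. Every layer $i>2h$ of $G'$ has exactly one image $(i,y(i))$ of an outward vertex, and its other vertex is the image of a shifted one. The initial run has an edge between any two consecutive layers. Wherever the values are defined, this gives
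$$x(2j-1)=x(2j)=:x_j,\qquad y(2j)=y(2j+1)=:y_j .$$
For $2h<i\le\ell-2h$ the solution maps
$$(i,x(i))\mapsto(i,y(i)),\qquad (i,1-x(i))\mapsto(i+2h,\,1-y(i+2h)).$$

Let $h+1<j<\ell/2-h$. Then the outward pairs used in layers $2j-1$ and $2j$ record the values of $(x_j,y_{j-1})$ and $(x_j,y_j)$. The shifted pairs used in these layers record $(x_j,y_{j+h-1})$ and $(x_j,y_{j+h})$. So for every $\delta\in\{-1,0,h-1,h\}$, each of the four values of $(x_j,y_{j+\delta})$ has its own admissible pair, which is used exactly when this value is taken.

Conversely, every assignment of the variables with $x_1=0$ comes from a complete solution. Let $H$ be the path through the vertices $(i,x(i))$ for increasing $i$ and then through $(i,1-x(i))$ for decreasing $i$. Map it to the path that runs through the vertices $(i,y(i))$, along the turn, and back through $(i,1-y(i))$ down to layer $2h+1$.

*The weights.* Let $\iota(a,b)=2h+(g+1)a+gb$. This function is injective on the grid, since it determines $a$ modulo $g$. Its values lie strictly between $h+1$ and $\ell/2-h$. We identify the grid vertex $(a,b)$ with the variable $x_{\iota(a,b)}$ if $a+b$ is even, and with $y_{\iota(a,b)+g}$ otherwise. Every grid edge then joins some $x_j$ and $y_{j+\delta}$ with $\delta=g\pm(g+1)$ or $\delta=g\pm g$. These are the four offsets above.

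On grid edges inside a branch set we forbid the two pairs that record different values. On the grid edge of each edge of $\Gamma$ we forbid the pair that records $(1,1)$. All other admissible pairs get weight $K=4\ell+1$, and all remaining pairs get weight 0. In every branch set we choose one variable and one grid edge at it. We add 1 to the weight of those pairs of this edge that are not forbidden and record the value 1 for the chosen variable.

A solution that is not complete or uses a forbidden pair has weight at most $(2\ell-1)(K+2)<2\ell K$. In every other solution the variables are constant on each branch set, and the branch sets with value 1 form an independent set $U$ of $\Gamma$. The weight is then $2\ell K+|U|$, and every independent set occurs. Thus $\mathrm{opt}=2\ell K+\alpha(\Gamma)$.

For $d=2$ we subdivide every edge of both graphs once and give weight 0 to all new pairs. The new graphs are minors of a long ladder $X^2_t$; here we leave every second cross unused to lengthen the rails. Every solution above becomes an induced solution of the same weight. Conversely, an induced solution of weight at least $2\ell K$ maps all original vertices of $G$ to original vertices. It thus defines a solution for $d=1$ of the same weight. ∎

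### 5.4 The dichotomy

**Theorem 17.** *Let $\mathcal C$ be a minor-closed class of graphs and $d\in\{1,2\}$.*

- *If there is a $t$ with $L^d_t\notin\mathcal C$ and $X^d_t\notin\mathcal C$, then for every $\Delta$, weighted MCS$_d$ is polynomial-time solvable for graphs in $\mathcal C$ of degree at most $\Delta$.*
- *Otherwise vertex-weighted MCS$_d$ is NP-hard for graphs in $\mathcal C$ of degree at most 4. If $\mathcal C$ is closed under attaching leaves, then unweighted MCS$_d$ is NP-hard for these graphs as well.*

*Proof.* In the first case the graphs in $\mathcal C$ are $(d,t)$-ladder-free and have bounded treewidth, so Theorem 8 applies. In the second case $\mathcal C$ contains infinitely many, and hence all, ladders of one of the two families. The claims follow from Lemmas 15 and 16 together with Lemma 11. ∎

A class is closed under attaching leaves whenever its excluded minors have minimum degree at least 2. Outerplanar graphs belong to the first case for both variants, since $L^d_3$ has a $K_{2,3}$ minor and $X^d_3$ has a $K_4$ minor. So do almost trees, since long ladders have a block of large cyclomatic number. The boundaries of the two variants are different.

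**Corollary 18.** *For all $s$ and $\Delta$, weighted MCCIS is polynomial-time solvable for $K_{2,s}$-minor-free graphs of degree at most $\Delta$. Unweighted MCCES is NP-hard for $K_{2,5}$-minor-free graphs of degree at most 4.*

*Proof.* Contracting the two rails shows that $L^2_s$ and $X^2_s$ have a $K_{2,s}$ minor. For the second claim we show that $X^1_t$ has no $K_{2,5}$ minor. Otherwise there are disjoint connected sets $A,B$ and five further vertices with neighbors in both. Sort these vertices by the index of their layer $\{p_i,q_i\}$. The layer of the third lies strictly between those of the first and the fifth. So it also meets $A$ and $B$, although it has only two vertices. ∎

## 6 Conclusions

We determined for every minor-closed class whether weighted maximum common connected subgraphs can be computed in polynomial time for all degree bounds. The obstructions are subdivided ladders and crossed ladders. We also showed that both variants are NP-hard for unlabeled series-parallel graphs of degree 3. Unless P = NP, exact polynomial-time algorithms for all series-parallel graphs of bounded degree therefore need a restriction on the common subgraph, such as preserving blocks and bridges [16].

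Three questions remain. The exponent in Theorem 8 is large, and we made no attempt to optimize it. For minor-closed classes that are not closed under attaching leaves, our hardness results use weights, and the unweighted boundary may differ. Finally, we have no classification for unbounded degree, where trees remain tractable through bipartite matching.
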